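\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,enumerate}

\newtheorem{theo}{Theorem}
\newtheorem{fact}{Fact}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}

\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\Kk}{{\mathcal{K}}}
\newcommand{\Pp}{{\mathcal{P}}}
\newcommand{\Gg}{{\mathcal{G}}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\nobf}{\noindent\bf}
\def\qed{\unskip\nobreak\hfill$\blacksquare$\par\medskip}

\begin{document}
\title{Flows in cone fields and the critical set of
semilinear Dirichlet operators in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the critical set $C$ of $F(u)=-\Delta u+f(u)$, with Dirichlet
conditions on a bounded domain of $\RR^n$, for an arbitrary smooth,
non-affine $f$. Unless $f''(0)=0$ and $-f'(0)$ is an eigenvalue of $-\Delta$,
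a smooth diffeomorphism of the domain of $F$ takes $C$ to an ordered family
of graphs over a hyperplane. In the exceptional case the same holds after
removing an explicit convex set. We determine exactly when $C$ can be taken
to a union of parallel hyperplanes. For $n=1$ this replaces the genericity
hypothesis in a theorem of Burghelea, Saldanha and Tomei by a necessary and
sufficient condition. The results hold in Sobolev, H\"older and $C^r$ spaces.
\end{abstract}

\section{Introduction}
\label{section:intro}

Let $\Omega\subset\RR^n$, $n\ge1$, be a bounded connected open set and let
$f:\RR\to\RR$ be smooth.\footnote{2020 {\em Mathematics Subject
Classification}. Primary 35J61, 58B05; Secondary 34L30, 46T05.
{\em Keywords and phrases.} Critical sets, semilinear elliptic operators,
Sturm-Liouville, infinite dimensional manifolds.}
We study the operator
\[ F(u)=-\Delta u+f(u),\qquad u|_{\partial\Omega}=0. \]
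Write $C^0_D$ for the space of continuous functions on $\overline\Omega$ which
vanish on $\partial\Omega$. A Banach space $X$ is {\sl admissible} if
$C_c^\infty(\Omega)\subset X\subset C^0_D$, the second inclusion is compact,
and $X$ is closed under multiplication by $C_c^\infty(\Omega)$. Examples are
$H^2_D([0,\pi])$ and $C^r_D([0,\pi])$, $r\ge2$, and, for smooth
$\partial\Omega$, the spaces $C^{2,\alpha}_D$, $0<\alpha<1$, and $W^{2,p}_D$,
$\max(1,n/2)<p<\infty$; the subscript indicates Dirichlet conditions.

For $q\in L^\infty(\Omega)$, let
$\lambda_1(q)<\lambda_2(q)\le\lambda_3(q)\le\cdots$ be the Dirichlet
eigenvalues of $-\Delta+q$, let $N(q)$ be its kernel, and put
$\mu_k=\lambda_k(0)$. The {\sl critical set} of $F$ is
\[ C=\bigcup_{k\ge1}C_k,\qquad C_k=\{u\in X\;|\;\lambda_k(f'(u))=0\}. \]
In the examples above, with the usual target spaces, this is the set where
$DF(u)=-\Delta+f'(u)$ is not invertible. Let $J$ be the interior of the
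interval $f'(\RR)$ and set
\[ \Sigma=\{k\;|\;-\mu_k\in J\},\qquad Z=\{u\in C\;|\;f''(u)\equiv0\}. \]
Call $f$ {\sl degenerate} if $f''(0)=0$ and $f'(0)=-\mu_k$ for some $k$.
The range of any $u\in X$ is an interval containing $0$. Hence $Z$ is empty
for nondegenerate $f$. For degenerate $f$, it consists of the functions with
values in $I$, the connected component of $0$ in $\{f''=0\}$; thus $Z=\{0\}$
if $0$ is an isolated root of $f''$.

\begin{theo}
\label{theo:graphs}
Let $X$ be admissible and let $f$ be smooth and not affine. Then
$C_k\subset Z$ for $k\notin\Sigma$. There exist a closed hyperplane
$Y\subset X$ and a smooth diffeomorphism
\[ \Psi:Y\times\RR\to X\setminus Z \]
such that, for $k\in\Sigma$, the set $\Psi^{-1}(C_k)$ is the graph of a
locally Lipschitz function $\gamma_k:Y\to\RR$. These functions are
nonincreasing in $k$, and each is smooth wherever its graph meets no other.
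If the graphs are disjoint, one may take $\gamma_k\equiv-k$.
\end{theo}

In particular, for nondegenerate $f$ the map $\Psi$ is a global change of
variables in $X\cong Y\times\RR$, and every nonempty $C_k$ is a contractible
hypersurface. The graphs meet exactly where $0$ is a multiple eigenvalue.
Call $J$ {\sl simple} if $\dim N(q)\le1$ for every continuous
$q:\overline\Omega\to J$. By a {\sl union of isolated parallel hyperplanes}
we mean the preimage of a closed discrete (possibly empty) subset of $\RR$
under a nonzero bounded linear functional.

\begin{theo}
\label{theo:iff}
For any admissible $X$ and any smooth $f$, the following are equivalent:
\begin{enumerate}[(a)]
\item a smooth diffeomorphism of $X$ takes $C$ to a union of isolated
parallel hyperplanes;
\item a $C^1$ diffeomorphism of $X$ does so;
\item $f$ is nondegenerate and $J$ is simple.
\end{enumerate}
\end{theo}

For $n=1$ every $J$ is simple. So, in $H^2_D([0,\pi])$ and in
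$C^r_D([0,\pi])$, {\em the critical set can be flattened if and only if
$f''(0)\ne0$ or $f'(0)\notin\{-1,-4,-9,\dots\}$.} In any dimension, $J$ is
simple when $\Sigma$ has at most one element, since $\lambda_k(q)=0$ implies
$\min q\le-\mu_k\le\max q$. It is not simple if it contains $-\mu_k$ for a
multiple eigenvalue $\mu_k$, such as $\mu_2$ on a disk. Thus the graphs of
Theorem \ref{theo:graphs} cannot in general be replaced by hyperplanes.

The diffeomorphism $\Psi$ comes from a flow, provided by an abstract result
which we prove in Section \ref{section:flows}. Let $B$ be an infinite
dimensional Banach space. A {\sl cone field} is an open set
$\Kk\subset B\times B$ whose fibers $\Kk_u=\{v\;|\;(u,v)\in\Kk\}$ are closed
under sums and under multiplication by positive numbers. Its {\sl domain} is
$U=\{u\;|\;\Kk_u\ne\emptyset\}$. An open set $G\subset B$ is
{\sl forward attainable} if for every compact $A\subset U$ there is a
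continuous $\Gamma:A\times[0,1]\to B$, with continuous derivative
$\partial_t\Gamma$, such that
\[ \Gamma(u,0)=u,\qquad\Gamma(u,1)\in G,\qquad
(\Gamma,\partial_t\Gamma)\in\Kk. \]
It is {\sl backward attainable} if the same holds with
$(\Gamma,-\partial_t\Gamma)\in\Kk$.

\begin{theo}
\label{theo:flow}
Let $E\subset X\subset B$, where $X$ is a Banach space compactly included in
$B$ and $E$ is a linear subspace dense in $B$. Let $\Kk$ be a cone field with
domain $U=\{\sigma>0\}$ for some smooth $\sigma:B\to[0,\infty)$. Suppose that
$\ell\in B^\ast$ is positive on each $\Kk_u$ and that, for every positive
integer $m$, $\{\ell>m\}$ is forward attainable and $\{\ell<-m\}$ is backward
attainable. Let $\Gg$ be a countable family of sets, each forward or backward
attainable. Then there is a smooth complete vector field $V$ on $X\cap U$,
with $V(u)\in E\cap\Kk_u$ and $\ell(V(u))=1$, such that every orbit meets
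every member of $\Gg$.
\end{theo}

Here is how it is applied. Call a pair $(q,p)\in L^\infty\times L^\infty$
{\sl positive} if $\int p\phi^2>0$ for all nonzero $\phi\in N(q)$; this holds
vacuously if $N(q)=0$. Take $B=C^0_D$, fix $x_\ast\in\Omega$ and set
\begin{equation}
\label{eq:cone}
\begin{aligned}
\Pp&=\{(u,v)\in B\times B\;|\;(f'(u),f''(u)v)\text{ is positive}\},\\
\Kk&=\{(u,v)\in\Pp\;|\;v(x_\ast)>0\}.
\end{aligned}
\end{equation}
We check in Section \ref{section:weak} that $\Kk$ is a cone field. Along a
curve with velocity in $\Kk$, eigenvalues can cross $0$ only upwards. The
next result, proved in Section \ref{section:homotopy}, forces them to cross.

\begin{prop}
\label{prop:attain}
Let $k\ge1$ and $c,\nu\in\RR$. If $\nu<\mu_k+\sup f'$, then
\[ \{u\in B\;|\;\lambda_k(f'(u))>\nu,\ u(x_\ast)>c\} \]
is forward attainable. If $\nu>\mu_k+\inf f'$, the set defined by the two
opposite strict inequalities is backward attainable.
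\end{prop}

As a consequence, the sets $C_k\setminus Z$, $k\in\Sigma$, and a hyperplane
$\{u(x_\ast)=c\}$ are global cross sections of a single flow. This yields
Theorem \ref{theo:graphs} (Section \ref{section:straight}). Theorem
\ref{theo:iff} is proved in Section \ref{section:obstruct}.

\bigskip

The study of these critical sets goes back to Ambrosetti and Prodi
(\cite{AP}) and to Berger and Podolak (\cite{BP}), for $f''$ of constant sign
and $f'$ interacting only with $\mu_1$. When $f''$ has constant sign, the
eigenvalues are monotone along straight lines with positive direction. For
$n=1$ the sets $C_k$ are then graphs, as shown by Ruf (\cite{Ruf}) and by
Bueno and Tomei (\cite{BT}); the same monotonicity is used in several
variables in \cite{KMT}. Our orbits are a substitute for those lines.
Nonconvex nonlinearities in several variables are considered in \cite{CTZ},
where the aim is to find cusps.

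The closest earlier result is Theorem 1 of Burghelea, Saldanha and Tomei
(\cite{BST1}; see also the survey \cite{ST}). It gives item (a) of Theorem
\ref{theo:iff} for $X=H^2_D([0,\pi])$ and {\sl tame} $f$, a generic condition
which requires, among other things, $f''(x)\ne0$ at {\em every} $x$ with
$f'(x)=-m^2$. Their proof combines Sturm oscillation with the classification
of Hilbert manifolds, and they point out that it covers neither $C^r_D$ nor
several variables. Their sequel \cite{BST2} treats periodic conditions, again
for $n=1$, generic $f$ and Hilbert spaces; singular points are also excised
there. Theorems \ref{theo:graphs} and \ref{theo:iff} remove the three
restrictions of \cite{BST1}. We do not describe the sets along which
different graphs meet, nor the way in which $C\setminus Z$ accumulates on $Z$.

Several ideas below are borrowed. Interlacing two functions on a fine scale
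was used by Malta, Saldanha and Tomei (\cite{MST}) to contract level sets of
averages of Nemytskii operators, and is familiar from convex integration
(\cite{Gr}). Building homotopies in the sup norm is a feature of \cite{BST1}.
The use of a weaker norm to construct diffeomorphisms of Banach spaces, in
particular to delete a point, is due to Bessaga and Dobrowolski (\cite{Be},
\cite{Do}). Storing information in spare coordinates, as in Lemma
\ref{lemma:memory}, is in the spirit of a trick of Klee (\cite{Kl}). Finally,
the change of sign of an eigenfunction around a double eigenvalue is
classical (\cite{HL}, \cite{Ar}).

\section{Flows in cone fields}
\label{section:flows}

This section contains the proof of Theorem \ref{theo:flow}, whose notation we
keep; $\|\cdot\|$ is the norm of $B$. Spaces such as $C^r_D$ have no smooth
bump functions (\cite{BF}), and we shall not need any.

\begin{lemma}
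\label{lemma:approx}
Let $A\subset B$ be compact, $w:A\times[0,1]\to B$ continuous and
$\epsilon>0$. There exist a bounded linear map $P:B\to\RR^d$, a finite
dimensional subspace $E_0\subset E$ and a smooth compactly supported map
$a:\RR^d\times\RR\to E_0$ such that $\|w(u,t)-a(Pu,t)\|<\epsilon$ on
$A\times[0,1]$. The same holds for real valued $w$ and $a$.
\end{lemma}

{\nobf Proof:}
By the Stone-Weierstrass theorem, a real valued $w$ is a uniform limit of
polynomials in $t$ and finitely many elements of $B^\ast$; multiply such a
polynomial by a cutoff. In general, a continuous partition of unity shows
that $w$ is close to a finite sum $\sum\chi_iv_i$ with $v_i\in E$ and $\chi_i$
real valued.
\qed

A smooth vector field $W:B\to B$ is {\sl finite} if its image is a bounded
subset of a finite dimensional subspace of $E$. Such a field is complete and
restricts to a smooth field on $X$. It is {\sl subordinate} on a set $A$ if
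$W(u)\in\Kk_u$ for all $u\in A$.

\begin{lemma}
\label{lemma:extend}
Let $A\subset U$ be compact. There is a finite field subordinate on $A$.
Given a compact $A'\subset A$ and a finite field $W$ subordinate on $A'$, it
can be chosen equal to $W$ on $A'$.
\end{lemma}

{\nobf Proof:}
Since $\Kk$ is open with convex fibers, a continuous partition of unity gives
a continuous $w:A\to B$ with graph in $\Kk$. A good approximation $W^0$, taken
from Lemma \ref{lemma:approx}, is finite and subordinate on $A$. The set
$A''=\{u\in A\;|\;W(u)\notin\Kk_u\}$ is compact and disjoint from $A'$.
Approximating a Urysohn function and composing with a smooth step, we get a
smooth $\chi:B\to[0,1]$ equal to $1$ on $A'$ and to $0$ on $A''$. Take
$\chi W+(1-\chi)W^0$.
\qed

The paths of a homotopy may cross each other, and orbits may not. The next
lemma separates them with very small extra coordinates, which record the
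elapsed time and the displacement. This is where infinite dimension is used.

\begin{lemma}
\label{lemma:memory}
Let $A\subset U$ be compact and $G$ forward attainable. There is a finite
field $W$, with flow $\Phi$, which is subordinate on $\Phi(A\times[0,1])$ and
satisfies $\Phi(A\times\{1\})\subset G$.
\end{lemma}

{\nobf Proof:}
Let $\Gamma$ be as in the definition of attainability and
$w=\partial_t\Gamma$. By compactness there is $\epsilon>0$ such that every
$C^1$ curve $c:[0,1]\to B$ with
\begin{equation}
\label{eq:close}
c(0)=u\in A,\qquad\|c'(t)-w(u,t)\|<2\epsilon\quad\text{for all }t
\end{equation}
satisfies $(c,c')\in\Kk$ and $c(1)\in G$. Fix $P$, $E_0$ and $a$ from Lemma
\ref{lemma:approx}.

For any $\delta>0$ there are vectors $e_0,\dots,e_d\in E$ and biorthogonal
functionals $\xi_0,\dots,\xi_d\in B^\ast$ with
\[ \|e_i\|\le\delta,\qquad\xi_i|_{E_0}=0,\qquad
|\xi_i|\le\delta\text{ on }A. \]
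Indeed, choose a finite dimensional $E_1$, $E_0\subset E_1\subset E$, such
that $A$ lies within distance $\delta^2/2$ of $E_1$. The subspace $E/E_1$ of
$B/E_1$ is infinite dimensional. By Auerbach's lemma and the Hahn-Banach
theorem it contains $d+1$ unit vectors with biorthogonal functionals of norm
one on $B/E_1$. Lift these vectors to elements of $E$ of norm at most $2$,
multiply them by $\delta/2$ and multiply the functionals by $2/\delta$.

For $x\in B$ define
\begin{gather*}
\tilde Px=Px-\sum_{i=0}^d\xi_i(x)Pe_i-(\xi_1(x),\dots,\xi_d(x)),\\
b(x)=a(\tilde Px,\xi_0(x)),\qquad
W(x)=b(x)+e_0+\sum_{i=1}^d(Pb(x))_i\,e_i.
\end{gather*}
The field $W$ is finite. We have $\tilde P=P$ on $E_0$ and $\tilde Pe_0=0$,
while $-\tilde Pe_1,\dots,-\tilde Pe_d$ is the standard basis of $\RR^d$.
Therefore $\tilde PW=0$ and $\xi_0(W)=1$. Along the orbit $c$ starting at
$u\in A$ it follows that
\[ b(c(t))=a(\tilde Pu,\,t+\xi_0(u)). \]
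The quantities $\tilde Pu-Pu$, $\xi_0(u)$ and $W-b$ are $O(\delta)$, with
constants depending only on $P$ and $a$. As $a$ is Lipschitz,
$c'(t)=a(Pu,t)+O(\delta)$ uniformly, and (\ref{eq:close}) holds for small
$\delta$.
\qed

To exhaust $M=X\cap U$ by sets to which this lemma applies, we use
Grothendieck's compactness principle.

\begin{fact}\label{fact:groth}
{\rm(\cite{LT}, Proposition 1.e.2)} A compact subset of a Banach space is
contained in the closed convex hull of a sequence converging to zero.
\end{fact}

\begin{lemma}
\label{lemma:rho}
There is a smooth function $\rho:M\to[0,\infty)$ such that, for each $R$ and
$M_R=\{\rho\le R\}$:
\begin{enumerate}[(a)]
\item the closure $A_R$ of $M_R$ in $B$ is a compact subset of $U$;
\item if $S$ is bounded in $X$ and $A\subset U$ is compact, then $\rho$ is
bounded on $(M_R+S)\cap A$.
\end{enumerate}
\end{lemma}

{\nobf Proof:}
The restriction map $B^\ast\to X^\ast$ is compact by Schauder's theorem. Fact
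\ref{fact:groth} gives $\zeta_j\to0$ in $X^\ast$ with
$\|u\|\le\sup_j|\zeta_j(u)|$ for $u\in X$. Choose positive $c_j\to\infty$ with
$c_j\zeta_j\to0$ and put $|u|=\sup_jc_j|\zeta_j(u)|$. This is a continuous
norm on $X$. Its balls are totally bounded for $\sup_j|\zeta_j(\cdot)|$, hence
also in $B$.

Let $\chi:\RR\to[0,1]$ be smooth, equal to $1$ on $[-1,1]$ and to $0$ outside
$(-2,2)$. As in the usual construction of a bump function on $c_0$
(\cite{BF}), set $\alpha(u)=\prod_j\chi(c_j\zeta_j(u))$, and let
\[ \rho_0(u)=\sum_{m\ge1}\bigl(1-\alpha(u/m)\bigr). \]
The product and the sum are locally finite, so $\rho_0$ is smooth on $X$.
Since $\alpha(u)=1$ for $|u|\le1$ and $\alpha(u)=0$ for $|u|>2$, we have
$|u|/2-1\le\rho_0(u)\le|u|$. The function $\rho=\rho_0+1/\sigma$ has both
properties.
\qed

{\nobf Proof of Theorem \ref{theo:flow}:}
Add the half-spaces $\{\ell>m\}$ and $\{\ell<-m\}$ to $\Gg$, and label each
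set as forward or backward according to its attainability. Let
$G_1,G_2,\dots$ be a list in which each labeled set appears infinitely often.
We construct disjoint shells $R_j\le\rho\le R_j'$ such that an orbit can cross
the $j$-th shell outwards, in the corresponding direction of time, only by
visiting $G_j$.

Put $R_1=1$ and suppose $R_j$ is given. If $G_j$ is forward, let $W_j$ and
$\Phi_j$ be given by Lemma \ref{lemma:memory} for $A_{R_j}$ and $G_j$, and put
$T_j=[0,1]$. If $G_j$ is backward, apply the lemma to the opposite cones,
change the sign of the field and put $T_j=[-1,0]$. In both cases $W_j$ is
subordinate on the compact set $O_j=\Phi_j(A_{R_j}\times T_j)\subset U$. The
displacements $\Phi_j(u,t)-u$, $t\in T_j$, form a bounded subset of $X$. By
Lemma \ref{lemma:rho}(b) there is $R_j'>R_j$ with
\begin{equation}
\label{eq:shell}
\rho<R_j'\quad\text{on }\Phi_j(M_{R_j}\times T_j).
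\end{equation}
Set $R_{j+1}=R_j'+1$. By Lemma \ref{lemma:extend} we may modify $W_j$ outside
$O_j$ so that it is also subordinate on $A_{R_{j+1}}$. This does not change
$\Phi_j$ on $A_{R_j}\times T_j$.

Let $(\theta_j)$ be a smooth partition of unity on $\RR$, with $\theta_j=1$ on
$[R_j,R_j']$ and $\theta_j=0$ outside $(R_{j-1}',R_{j+1})$, where
$R_0'=-\infty$. On $M$, define
\[ V_0=\sum_j(\theta_j\circ\rho)\,W_j,\qquad V=V_0/\ell(V_0). \]
Then $V$ is smooth, $V(u)\in E\cap\Kk_u$ and $\ell(V)=1$. Only finitely many
terms contribute on $M_R$, and $\ell(W_j)$ has a positive lower bound on
$A_{R_{j+1}}$. Thus $V$ is bounded on each $M_R$ in the norm of $X$.

Let $c:[0,t_+)\to M$ be a maximal forward orbit. We claim that $\rho\circ c$
is unbounded. Otherwise $c$ stays in some $M_R$, where $\ell$ is bounded.
Since $\ell(c(t))=\ell(c(0))+t$, the time $t_+$ is finite. Having bounded
speed, $c(t)$ then converges in $X$ to a point of $X\cap A_R\subset M$, which
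contradicts maximality.

Hence, for all large $j$, the orbit contains an arc inside the $j$-th shell
going from a point $u$ with $\rho(u)=R_j$ to a point with $\rho=R_j'$. Up to
an increasing change of time, this arc is $\Phi_j(u,t)$, $0\le t\le T$. If
$G_j$ is forward, (\ref{eq:shell}) gives $T>1$, so the arc contains
$\Phi_j(u,1)\in G_j$. Thus $c$ meets all the forward sets. As these include
the half-spaces $\{\ell>m\}$, we have $t_+=\infty$. The argument for negative
time is the same.
\qed

\section{Eigenvalues and weak limits}
\label{section:weak}

From now on $B=C^0_D$, $E=C_c^\infty(\Omega)$, $\ell(u)=u(x_\ast)$ and $g=f'$.
Eigenfunctions are real and are normalized in $L^2$. We write
$Q_p(\phi)=\int p\phi^2$, and $\wto$ denotes weak$^\ast$ convergence in
$L^\infty$. Two known results will be used.

\begin{fact}\label{fact:uc}
{\rm(Unique continuation; see \cite{RS}, appendix to Section XIII.13)}
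An eigenfunction of $-\Delta+q$, $q\in L^\infty$, is continuous in $\Omega$
and does not vanish identically on any nonempty open subset of $\Omega$.
\end{fact}

\begin{fact}\label{fact:pert}
{\rm(\cite{Ka})}
The function $\lambda_k$ is nondecreasing and Lipschitz on $L^\infty$, and is
smooth where the eigenvalue is simple. Suppose that
$\lambda=\lambda_k(q)=\cdots=\lambda_{k+d-1}(q)$ has multiplicity $d$, and let
$\nu_1(p)\le\cdots\le\nu_d(p)$ be the eigenvalues of the form $Q_p$ on the
corresponding eigenspace. Then
\[ \lambda_{k+i-1}(q+p)=\lambda+\nu_i(p)+O(\|p\|_\infty^2),
\qquad 1\le i\le d. \]
\end{fact}

If $p\ge0$ is continuous and not identically zero, Fact \ref{fact:uc} shows
that $Q_p$ is positive definite on every eigenspace. So $(q,p)$ is a positive
pair for every $q$ and, by Fact \ref{fact:pert}, we have {\sl strict
monotonicity}: $\lambda_k(q+p)>\lambda_k(q)$.

\begin{lemma}
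\label{lemma:weak}
Let $q_j\wto q$.
\begin{enumerate}[(a)]
\item $\lambda_k(q_j)\to\lambda_k(q)$ for every $k$.
\item Normalized eigenfunctions of $-\Delta+q_j$ whose eigenvalues tend to
$\lambda$ have a subsequence converging in $L^2$ to an eigenfunction of
$-\Delta+q$ with eigenvalue $\lambda$.
\item If $p_j\wto p$ and $(q,p)$ is positive, so is $(q_j,p_j)$ for large $j$.
\end{enumerate}
\end{lemma}

{\nobf Proof:}
The $q_j$ are uniformly bounded. By Rellich's theorem, $\phi\mapsto\phi^2$
takes bounded subsets of $H^1_0$ to relatively compact subsets of $L^1$, so
$\int(q_j-q)\phi^2\to0$ uniformly on bounded subsets of $H^1_0$. The first $k$
eigenfunctions for $q$ and for all $q_j$ are bounded in $H^1_0$, and min-max
gives (a). For (b), take a subsequence converging weakly in $H^1_0$ and
strongly in $L^2$, and pass to the limit in the weak form of the equation.
If (c) failed, normalized $\phi_j\in N(q_j)$ with $Q_{p_j}(\phi_j)\le0$ would
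accumulate at a normalized $\phi\in N(q)$ with $Q_p(\phi)\le0$.
\qed

\begin{coro}
\label{coro:stable}
Let $S$ be a norm compact set of positive pairs.
\begin{enumerate}[(a)]
\item If $s_j\in S$ and $(q_j,p_j)-s_j\wto0$, then $(q_j,p_j)$ is positive for
large $j$.
\item Given $L$, there is $\epsilon>0$ such that any pair of norm at most $L$
which agrees with an element of $S$ outside a set of measure at most
$\epsilon$ is positive.
\end{enumerate}
The same holds with positivity replaced by $\lambda_k(q)>\nu$ or by
$\lambda_k(q)<\nu$.
\end{coro}

{\nobf Proof:}
For (a), argue by contradiction along a subsequence on which $s_j$ converges.
Item (b) follows, since bounded functions which vanish outside sets of
measure tending to zero converge weakly to zero.
\qed

\begin{lemma}
\label{lemma:cone}
The sets $\Pp$ and $\Kk$ in (\ref{eq:cone}) are cone fields with the same
domain $U$, which is of the form required in Theorem \ref{theo:flow}.
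Moreover, $X\cap U=X\setminus Z$.
\end{lemma}

{\nobf Proof:}
The fibers are convex cones, and openness follows from Lemma
\ref{lemma:weak}(c). If $N(g(u))=0$ then $\Pp_u=B$. If $g'(u)\not\equiv0$,
choose $v\in E$ with $v(x_\ast)=0$ and $g'(u)v\ge0$ not identically zero. Then
$v\in\Pp_u$, and a small perturbation of $v$ lies in $\Kk_u$. In the remaining
case, $N(g(u))\ne0$ and $g'(u)\equiv0$, both fibers are empty. We may take
$\sigma=1$ if $f$ is nondegenerate and $\sigma(u)=\int g'(u)^2$ otherwise.
\qed

\section{Constructing positive homotopies}
\label{section:homotopy}

To raise the eigenvalues we would like to move $u$ towards a constant $z$ at
which $g$ is large. A straight segment will not do, since $g$ may decrease
along the way. Instead, we set the function equal to $z$ on many thin parallel
slabs and then let the slabs widen. On average the potential grows at the rate
$g(z)-g(u)$, whatever $g$ does between $u$ and $z$.

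Fix a smooth nondecreasing $\psi:\RR\to[0,1]$, equal to $0$ on $(-\infty,0]$
and to $1$ on $[1,\infty)$. Fix also cutoffs $\beta_j\in E$,
$0\le\beta_j\le1$, such that the measure of
$\{x\in\Omega\;|\;\beta_j(x)\ne1\}$ tends to $0$. Let
\[ \tau_j(x)=\operatorname{dist}(jx_1,2\ZZ)\in[0,1],\qquad j=1,2,\dots, \]
where $x_1$ is the first coordinate of $x$. If $\Omega\subset[-m,m]^n$ for an
integer $m$, the set $\{x\in\Omega\;|\;\tau_j(x)<\eta\}$ has measure at most
$(2m)^n\eta$ for every $j$.

\begin{lemma}
\label{lemma:average}
If the functions $h_j$ lie in a compact subset of
$C^0(\overline\Omega\times[0,1])$, then
$h_j(x,\tau_j(x))-\int_0^1h_j(x,r)\,dr\wto0$.
\end{lemma}

{\nobf Proof:}
For a fixed product of a function of $x$ and a function of $r$, this is the
weak convergence of a rapidly oscillating periodic function to its mean. Such
products span a dense subspace, and the general case follows by uniform
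approximation and compactness.
\qed

{\nobf Proof of Proposition \ref{prop:attain}:}
We treat the forward case. Let $A\subset U$ be compact. In the first four
steps we ignore the value at $x_\ast$ and work with $\Pp$.

\smallskip
{\nobf Step 1}
Take a finite field $W$ subordinate on $A$. After multiplying it by a small
positive constant, we have
\begin{equation}
\label{eq:push}
(u+tW(u),W(u))\in\Pp,\qquad u\in A,\quad0\le t\le1.
\end{equation}
Write $w=u+W(u)$. Choose $L$ so large that $\|w\|<L$ for all $u\in A$ and
$\mu_k+\max_{[-L,L]}g>\nu$. Let $z$ be a maximum point of $g$ in $[-L,L]$.
All the pairs
\begin{equation}
\label{eq:ideal}
\bigl(tg(z)+(1-t)g(w),\ g(z)-g(w)\bigr),\qquad u\in A,\quad0\le t\le1,
\end{equation}
are positive. Indeed, the second entry is continuous and nonnegative, so we
need only consider the case in which it vanishes identically. Then each value
of $w$ is an interior maximum point of $g$ in $[-L,L]$, so $g'(w)\equiv0$. By
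(\ref{eq:push}) with $t=1$, this forces $N(g(w))=0$, and the pair, which is
$(g(w),0)$, is again positive.

\smallskip
{\nobf Step 2}
We widen the slabs. For $0<\eta<1$ define
\[ \Gamma_j(u,t)=w+\beta_j\,\psi\Bigl(\frac{t-\tau_j}{\eta}\Bigr)(z-w)\in B,
\qquad\eta\le t\le1. \]
These functions take values in $[-L,L]$. Let
$H(y,s)=g(y+\psi(s/\eta)(z-y))$. Where $\beta_j=1$ we have
\[ g(\Gamma_j)=H(w,t-\tau_j),\qquad
g'(\Gamma_j)\,\partial_t\Gamma_j=\partial_sH(w,t-\tau_j), \]
and for fixed $\eta$ the left hand sides are uniformly bounded in all of
$\Omega$. Now $H(w,s)$ equals $g(w)$ for $s\le0$ and $g(z)$ for $s\ge\eta$.
For $\eta\le t\le1$ the averages are therefore
\begin{align*}
q_\eta(u,t)&=\int_0^1H(w,t-r)\,dr=tg(z)+(1-t)g(w)+O(\eta),\\
p_\eta(u,t)&=\int_0^1\partial_sH(w,t-r)\,dr=H(w,t)-H(w,t-1)=g(z)-g(w),
\end{align*}
with an error which is uniform in the sup norm. The pairs (\ref{eq:ideal})
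form a compact set. Hence, for all small $\eta$, the pairs $(q_\eta,p_\eta)$
form a compact set of positive pairs, and $\lambda_k(q_\eta(u,1))>\nu$ for
$u\in A$. For each such $\eta$, Lemma \ref{lemma:average} and Corollary
\ref{coro:stable}(a) show that, if $j$ is large enough,
\[ (\Gamma_j,\partial_t\Gamma_j)\in\Pp\text{ on }A\times[\eta,1],\qquad
\lambda_k(g(\Gamma_j(u,1)))>\nu\text{ for }u\in A. \]

\smallskip
{\nobf Step 3}
We create the slabs by joining $u$ to $\Gamma_j(u,\eta)$ along a straight
segment, in unit time. Position and velocity along this segment are bounded
independently of $u$, $\eta$ and $j$. Outside $\{\tau_j<\eta\}$ we have
$\Gamma_j(u,\eta)=w$, so they agree there with the position and velocity in
(\ref{eq:push}). By Corollary \ref{coro:stable}(b), they form an element of
$\Pp$ for all $j$, provided $\eta$ is small. Fix $\eta$ small enough for this
step and the previous one, and then fix $j$ as in Step 2.

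\smallskip
{\nobf Step 4}
Follow the segment and then $\Gamma_j$. After an affine change of time in the
second part, we have a homotopy $\Gamma$ on $A\times[0,2]$ with a corner at
$t=1$, where the one-sided velocities are $v_-(u)$ and $v_+(u)$. The pairs
$(\Gamma,\partial_t\Gamma)$, together with
\[ \bigl(\Gamma(u,1),\,(1-s)v_-(u)+sv_+(u)\bigr),\qquad0\le s\le1, \]
form a compact set, contained in $\Pp$ by convexity of the fibers. Replace the
velocity on $[1-\delta,1+\delta]$ by the affine interpolation of its values at
the endpoints, and integrate from $t=0$. As $\delta\to0$, the new pairs
approach that compact set uniformly and the final points converge uniformly to
the old ones. Taking $\delta$ small and rescaling time, we obtain
$\Gamma:A\times[0,1]\to B$, with continuous $\partial_t\Gamma$, such that
\begin{equation}
\label{eq:done}
\Gamma(u,0)=u,\qquad(\Gamma,\partial_t\Gamma)\in\Pp,\qquad
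\lambda_k(g(\Gamma(u,1)))>\nu.
\end{equation}

\smallskip
{\nobf Step 5}
Choose $K>0$ with $\ell(\partial_t\Gamma)+K>0$ and $\ell(\Gamma(u,1))+K>c$
throughout. Let $\zeta\in E$ satisfy $0\le\zeta\le1$ and $\zeta(x_\ast)=1$. If
the support of $\zeta$ is small enough, $\Gamma+tK\zeta$ still satisfies
(\ref{eq:done}), by Corollary \ref{coro:stable}(b). This is the required
homotopy.

For the backward case, use $w=u-W(u)$, let $z$ be a minimum point of $g$ in
$[-L,L]$ with $\mu_k+g(z)<\nu$, and subtract $tK\zeta$ in the last step. The
same argument applies to the pairs $(\Gamma,-\partial_t\Gamma)$.
\qed

\section{Straightening the critical set}
\label{section:straight}

{\nobf Proof of Theorem \ref{theo:graphs}:}
If $k\notin\Sigma$, then $g\ge-\mu_k$ everywhere or $g\le-\mu_k$ everywhere.
By strict monotonicity, $u\in C_k$ implies $g(u)\equiv-\mu_k$. All values of
$u$ are then extremum points of $g$, so $u\in Z$.

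For $k\in\Sigma$, Proposition \ref{prop:attain} with $\nu=0$ shows that
$\{\lambda_k(g(u))>0\}$ is forward attainable and $\{\lambda_k(g(u))<0\}$ is
backward attainable. Let $\Gg$ consist of these sets. The same proposition,
with suitable $\nu$, gives the hypothesis of Theorem \ref{theo:flow} on
half-spaces. Let $\Phi$ be the resulting flow on $X\setminus Z$.

As $f$ is not affine, there is $c$ with $g'(c)\ne0$. Choose $u_\ast\in E$ with
$\ell(u_\ast)=c$ and put $Y=X\cap\ker\ell$. The affine hyperplane $u_\ast+Y$
does not meet $Z$. Since $\ell(\Phi(u,t))=\ell(u)+t$, the map
\[ \Psi(y,t)=\Phi(u_\ast+y,t) \]
is a smooth diffeomorphism from $Y\times\RR$ onto $X\setminus Z$, with inverse
$u\mapsto(\Phi(u,c-\ell(u))-u_\ast,\ \ell(u)-c)$.

Let $q(y,t)=g(\Psi(y,t))$ and $\Lambda_k=\lambda_k\circ q$, $k\in\Sigma$. The
function $\Lambda_k$ is locally Lipschitz and the pairs $(q,\partial_tq)$ are
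positive. By Lemma \ref{lemma:weak}(b), each zero of $\Lambda_k$ has a
neighborhood on which $Q_{\partial_tq}(\phi)\ge\kappa$, for some $\kappa>0$
and all normalized eigenfunctions $\phi$ belonging to $\lambda_k(q)$. By Fact
\ref{fact:pert}, the right derivative of $\Lambda_k$ with respect to $t$ is at
least $\kappa$ there. Thus $\Lambda_k(y,\cdot)$ increases strictly through
each of its zeros, and so has at most one. It takes both signs, because each
orbit meets all members of $\Gg$. Hence it has exactly one zero $\gamma_k(y)$,
and $\Lambda_k(y,t)$ has the sign of $t-\gamma_k(y)$.

It follows that $\gamma_k$ is continuous, and the lower bound $\kappa$ makes
it locally Lipschitz. From $\lambda_k\le\lambda_{k+1}$ we get
$\gamma_k\ge\gamma_{k+1}$. At a point lying on only one graph the eigenvalue
$0$ is simple, and the implicit function theorem shows that $\gamma_k$ is
smooth nearby.

Suppose finally that the graphs are disjoint and $\Sigma\ne\emptyset$. The set
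$\Sigma$ consists of consecutive integers. Define $\gamma_k$ for all $k\in\ZZ$
by requiring that $d_k=\gamma_k-\gamma_{k+1}$ equal $1$ unless both $k$ and
$k+1$ are in $\Sigma$. All $d_k$ are smooth and positive. Also
$\gamma_k(y)\to\mp\infty$ as $k\to\pm\infty$; for infinite $\Sigma$ this uses
that $\Lambda_k(y,t)>0$ for fixed $(y,t)$ and large $k$. Put
$\epsilon_k=(1/d_{k-1}+1/d_k)^{-1}$ and, for $s=-k-1+r$ with $0\le r\le1$,
\[ m(y,s)=(1-\psi(r))\,\epsilon_{k+1}(y)+\psi(r)\,\epsilon_k(y)
+\psi'(r)\,a_k(y), \]
where $a_k$ is determined by $\int_{-k-1}^{-k}m\,ds=d_k$. As $\epsilon_k$ and
$\epsilon_{k+1}$ are smaller than $d_k$, we have $a_k>0$. So $m$ is smooth and
positive on $Y\times\RR$. The map
\[ (y,s)\mapsto\Bigl(y,\ \gamma_0(y)+\int_0^sm(y,s')\,ds'\Bigr) \]
is a diffeomorphism of $Y\times\RR$ taking $Y\times\{-k\}$ to the graph of
$\gamma_k$. Compose it with $\Psi$.
\qed

\section{Obstructions to flattening}
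\label{section:obstruct}

We now prove Theorem \ref{theo:iff}, beginning with the effect of multiple
eigenvalues. If $N(q)=0$, let $\Pi(q)$ be the orthogonal projection in $L^2$
onto the sum of the eigenspaces with negative eigenvalue. By Lemma
\ref{lemma:weak}, $q_j\wto q$ implies that $N(q_j)=0$ for large $j$ and that
$\Pi(q_j)\to\Pi(q)$ in norm.

A loop $q_\theta$ in $C^0(\overline\Omega)$, $\theta\in\RR/2\pi\ZZ$, is
{\sl twisted} if $N(q_\theta)=0$ for all $\theta$ and the ranges of
$\Pi(q_\theta)$ form a nonorientable vector bundle. Such a loop cannot be
contracted among potentials with trivial kernel. Loops of projections at
distance less than $1$ define isomorphic bundles. Hence, if $q_\theta$ is
twisted and the loops $q^j_\theta$ satisfy
$q^j_{\theta_j}-q_{\theta_j}\wto0$ for every sequence $\theta_j$, then
$q^j_\theta$ is twisted for large $j$.

\begin{lemma}
\label{lemma:twist}
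Let $q\in C^0(\overline\Omega)$ with $d=\dim N(q)\ge2$, and let
$\omega\subset\Omega$ be open and nonempty. There is a loop $p_\theta$ of
continuous functions supported in $\omega$ such that $q+\epsilon p_\theta$ is
twisted for all small $\epsilon>0$.
\end{lemma}

{\nobf Proof:}
By Fact \ref{fact:uc}, evaluations at points of $\omega$ span the dual of
$N(q)$. Choose $y_1,\dots,y_{d-2}\in\omega$ so that the space $N_0$ of
elements of $N(q)$ vanishing at these points has dimension $2$, and let
$\phi_1,\phi_2$ be an orthonormal basis of $N_0$. A nonzero quadratic form in
two variables is either definite or a product of two real linear factors. So,
again by Fact \ref{fact:uc}, the functions $\phi_1^2$, $\phi_1\phi_2$,
$\phi_2^2$ are linearly independent on $\omega$. Hence there are
$p',p''\in C_c^\infty(\omega)$ such that the form associated with
$p'\cos\theta+p''\sin\theta$ has matrix
\[ \begin{pmatrix}\cos\theta&\sin\theta\\
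\sin\theta&-\cos\theta\end{pmatrix} \]
on $N_0$. Its eigenvalues are $\pm1$, and
$n_\theta=-\sin(\theta/2)\phi_1+\cos(\theta/2)\phi_2$ is a negative
eigenvector. The lines $\RR n_\theta$ form a M\"obius band.

Consider this form on all of $N(q)$ and add $L\sum_i\phi(y_i)^2$. On the
orthogonal complement $n_\theta^\perp\subset N(q)$, the added term is
semidefinite, with kernel spanned by the positive eigenvector in $N_0$. By
compactness, for large $L$ and all $\theta$, the sum is positive definite on
$n_\theta^\perp$ and negative on $n_\theta$. This remains true if the point
masses are replaced by sufficiently concentrated bumps in $\omega$. We obtain
a loop $p_\theta$ with $\nu_1(p_\theta)<0<\nu_2(p_\theta)$. Let $\pi_\theta$
be the projection onto the negative eigenline of $Q_{p_\theta}$ in $N(q)$.
This line is not contained in $n_\theta^\perp$, so these lines also form a
M\"obius band.

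By Fact \ref{fact:pert}, for small $\epsilon>0$ the eigenvalue $0$ splits into
one negative eigenvalue $\lambda=\epsilon\nu_1(p_\theta)+O(\epsilon^2)$ and
$d-1$ positive ones. A normalized eigenfunction $\phi$ for $\lambda$ satisfies
\[ \int p_\theta\phi\tilde\phi=\frac\lambda\epsilon\int\phi\tilde\phi
\qquad\text{for all }\tilde\phi\in N(q). \]
As $\epsilon\to0$ and $\theta\to\theta_0$, every limit of $\phi$ provided by
Lemma \ref{lemma:weak}(b) therefore spans the range of $\pi_{\theta_0}$. Thus
$\Pi(q+\epsilon p_\theta)$ converges uniformly to $\Pi_0+\pi_\theta$, where
$\Pi_0$ projects onto the negative eigenspaces of $-\Delta+q$. The sum of a
trivial bundle and a M\"obius band is nonorientable.
\qed

\begin{lemma}
\label{lemma:lift}
If there is a twisted loop of potentials with values in $\overline J$, then
some component of $X\setminus C$ is not simply connected.
\end{lemma}

{\nobf Proof:}
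Moving the loop $q_\theta$ slightly towards a constant in $J$, we may assume
that its values lie in $[a,b]\subset J$, $a<b$. Write
$q_\theta=(1-t_\theta)a+t_\theta b$, choose $z_0,z_1$ with $g(z_0)=a$ and
$g(z_1)=b$, and set
\[ u_\theta=\beta_j\cdot\Bigl(z_0+
\psi\Bigl(\frac{t_\theta-\tau_j}{\eta}\Bigr)(z_1-z_0)\Bigr)\in B. \]
By Lemma \ref{lemma:average}, as $j\to\infty$ the potentials $g(u_\theta)$
converge weakly, uniformly in $\theta$, to a loop within $O(\eta)$ of
$q_\theta$ in the sup norm. So $g(u_\theta)$ is twisted if $\eta$ is small and
then $j$ is large. It remains twisted when $u_\theta$ is uniformly
approximated by a loop in a finite dimensional subspace of $E$. This last loop
lies in $X\setminus C$ and is not contractible there.
\qed

The second obstruction is local. Some care is needed because $f'$ may be flat
at $0$ and oscillate there.

\begin{prop}
\label{prop:singular}
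If $f$ is degenerate and $J$ is simple, then $C$ is not a $C^1$ hypersurface
near its point $0$.
\end{prop}

{\nobf Proof:}
Suppose otherwise. In an arbitrarily small neighborhood $O$ of $0$ we can then
write $C=\{\varphi=0\}$, where $\varphi$ is $C^1$, $\xi=D\varphi(0)\ne0$ and
the two sets $O_\pm=\{u\in O\;|\;\pm\varphi(u)>0\}$ are connected.

The number $0$ is not interior to $I$, or $C$ would contain a neighborhood of
the origin. So $f$ is not affine, and the functions in $Z$ are all nonnegative
or all nonpositive. A $C^1$ curve in $Z$ passing through the origin thus has
zero velocity there, and $Z$ is not a hypersurface. We reach a contradiction
by proving that $C\cap O\subset Z$.

For small $O$, only the sets $C_k$ with $\mu_k=-g(0)$ meet $O$. If
$g(0)\notin J$, these are contained in $Z$ by Theorem \ref{theo:graphs}. Assume
then that $g(0)\in J$. Since $J$ is simple, $\mu_k$ is a simple eigenvalue; let
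$\phi$ be its normalized eigenfunction. The function $h=g-g(0)$ is $O(s^2)$ at
$0$ and does not vanish identically near $0$. Let $s_j$ maximize
$|h(s)|/|s|^{3/2}$ on $0<|s|\le1/j$. Then $h(s_j)\ne0$ and
\[ |h(rs_j)|\le|r|^{3/2}|h(s_j)|,\qquad|r|\le1. \]
For $v\in X$ with $\|v\|_\infty\le1$, Fact \ref{fact:pert} now gives
\begin{equation}
\label{eq:good}
\liminf_{j\to\infty}\frac{\lambda_k(g(s_jv))}{h(s_j)}\ge T(v),\qquad
T(v)=\int_{\{v=1\}}\phi^2-\int_{\{v\ne1\}}|v|^{3/2}\phi^2.
\end{equation}
Call such a $v$ {\sl good} if $T(v)>0$. Note that $T$ is additive on functions
whose product is zero, and that $T(v)\ge-\|v\|_\infty^{3/2}$.

We claim that $\xi$ is negative at some good function. Take $v_\ast\in X$ with
$\xi(v_\ast)<0$. If $\zeta\in E$ equals $1$ on a ball, each of $\zeta v_\ast$
and $(1-\zeta)v_\ast$ vanishes on a ball. Replacing $v_\ast$ by one of them
and rescaling, we may assume that $\|v_\ast\|_\infty\le1$ and that $v_\ast$
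vanishes on two disjoint balls $D,D'\subset\Omega$. Fix a good
$b_0\in C_c^\infty(D')$ and $0<\epsilon<1$ with $\epsilon^{3/2}<T(b_0)$. Put
$\kappa=\int_D\phi^2>0$ and cut $D$ into $m$ open slabs, on each of which
$\phi^2$ has integral $\kappa/m$. Take $b_i\in E$ supported in the $i$-th
slab, with $0\le b_i\le1$ and $T(b_i)\ge\kappa/(2m)$. For large $m$ we have
$m^{-9/8}<\kappa/(2m)$, and so the functions
\[ v_0=b_0-\epsilon\sum_{i=1}^mb_i,\qquad
v_i=b_i+m^{-3/4}v_\ast\quad(1\le i\le m) \]
are all good. But
\[ \xi(v_0)+\epsilon\sum_{i=1}^m\xi(v_i)
=\xi(b_0)+\epsilon m^{1/4}\xi(v_\ast) \]
is negative for large $m$, which proves the claim.

The claim applies to $-\xi$ as well, so there are good functions $v_\pm$ with
$\pm\xi(v_\pm)>0$. For large $j$, one of the points $s_jv_\pm$ lies in $O_+$
and the other in $O_-$. By (\ref{eq:good}), $\lambda_k(g(u))$ has the same
sign at both, and therefore throughout $O_+\cup O_-$. Each $u\in C\cap O$ is
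thus a local extremum of this function, which is smooth in $O$ if $O$ is
small. Its derivative $v\mapsto\int g'(u)v\phi_u^2$, where $\phi_u$ is the
normalized eigenfunction at $u$, must vanish. By Fact \ref{fact:uc},
$g'(u)\equiv0$ and $u\in Z$.
\qed

{\nobf Proof of Theorem \ref{theo:iff}:}
Clearly (a) implies (b). Assume (b). The components of $X\setminus C$ are
contractible, so by Lemma \ref{lemma:lift} no twisted loop takes values in
$\overline J$. By Lemma \ref{lemma:twist}, $J$ is simple, and by Proposition
\ref{prop:singular}, $f$ is nondegenerate.

Assume (c). If $f$ is affine then $C$ is empty. Otherwise $J\ne\emptyset$, and
we choose $f_0$ such that $f_0'$ is a diffeomorphism from $\RR$ onto $J$. Then
$f_0$ is nondegenerate and, as $J$ is simple, its graphs are disjoint. Theorem
\ref{theo:graphs} and Lemma \ref{lemma:lift}, applied to $f_0$, show that no
twisted loop takes values in $\overline J$.

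Return to $f$ and suppose that $\dim N(g(u))\ge2$ for some $u\in X$. Since $Z$
is empty, $g'(u)$ has no zeros on some closed ball
$\overline\omega\subset\Omega$. There $g(u)$ takes values in a compact subset
of $J$. Lemma \ref{lemma:twist}, with $q=g(u)$, then produces a twisted loop
with values in $\overline J$, a contradiction. So the graphs associated with
$f$ are disjoint, and Theorem \ref{theo:graphs} gives (a).
\qed

\end{document}
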